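\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}[1]{\noindent\textit{Proof#1:}\ }
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\title{On the finiteness of the Morse index for minimal surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textit{Keywords: Morse index, minimal surfaces, codimension two, parabolicity, non-parabolicity at infinity.}\\
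\textit{MSC Classification: 53A10, 58J, 30F}

\begin{abstract}
We show that a complete oriented minimal surface in $\R^4$ which is stable outside a compact set either is a holomorphic curve, or is parabolic, has finitely many ends, and has total curvature $O(\log R)$ in the ball of radius $R$. Nothing is assumed about its topology, its area growth or its properness.
\end{abstract}

\section{Introduction}

For a scalar Schr\"odinger operator on a complete manifold, three properties are equivalent: the Morse index is finite; the operator is non-negative outside a compact set; it has a positive solution outside a compact set. This combines results of Fischer-Colbrie and Schoen \cite{FCS}, Fischer-Colbrie \cite{FC} and Devyver \cite{Dev}. One of the main geometric reasons to study these properties is the following result of Fischer-Colbrie (see also \cite{GL}).

\begin{thm}\label{FC}
A complete oriented minimal surface in $\R^3$ which is stable outside a compact set is parabolic, has finitely many ends, and has finite total curvature.
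\end{thm}

The proof uses the positive solution as a conformal factor. In higher codimension the stability operator acts on sections of a vector bundle, and there is no positive solution to use. Even the spectral equivalence fails for bundles. Indeed, if $W\geq0$ is compactly supported and non-zero, the form $\int_\C(|f_{\bar z}|^2-W|f|^2)e^{-|z|^2}$ is non-negative outside a compact set, and negative on every non-zero polynomial.

The statement itself must also change, as Ejiri and Micallef point out in \cite{EM}. Every holomorphic curve in $\C^2$ minimizes area, and such a curve can be non-parabolic, with infinitely many ends and very fast area growth. In this paper we show that in $\R^4$ only holomorphic curves can behave in this way.

All our surfaces are connected, oriented and immersed. We write $K$ for the Gaussian curvature and $B(p,R)$ for intrinsic balls.

\begin{defin}
A minimal surface in $\R^4$ is \textbf{holomorphic} if it is a complex curve for some constant orthogonal complex structure. It is \textbf{stable} on an open set if the second variation of area is non-negative on the normal fields compactly supported in that set.
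\end{defin}

A surface of finite Morse index is stable outside a compact set. Our main result is the following.

\begin{thm}\label{main}
Let $\Sigma$ be a complete minimal surface in $\R^4$ which is stable outside a compact set, and let $o\in\Sigma$. If $\Sigma$ is not holomorphic, then:
\begin{enumerate}
\item There is a constant $C$ such that for all $R\geq2$,
$$\int_{B(o,R)}|K|\leq C\log R,\qquad \mathrm{Area}\,B(o,R)\leq CR^2\log R.$$
\item $\Sigma$ is parabolic and has finitely many ends.
\item Every end of finite genus has finite total curvature.
\end{enumerate}
\end{thm}

Finite total curvature implies finite index in every codimension \cite{FC,Nay}. Hence:

\begin{cor}
For a complete minimal surface of finite genus in $\R^4$, the following are equivalent:
\begin{enumerate}
\item It has finite Morse index.
\item It is stable outside a compact set.
\item It is holomorphic or has finite total curvature.
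\end{enumerate}
\end{cor}

\begin{rem}\upshape
The closest earlier result is due to Micallef \cite{Mic}: a complete \emph{parabolic} minimal surface in $\R^4$ which is stable \emph{everywhere} is holomorphic. The recent works \cite{CKM,CM,EFM,LW,ST} also concern stable surfaces, with a hypothesis on the conformal type or on the growth. In Theorem \ref{main} the surface may be unstable, and the conformal type and the growth are conclusions.
\end{rem}

\begin{rem}\upshape
The theorem is false in $\R^5$. Let $x_0$ be a stable non-planar conformal minimal immersion of the unit disc into $\R^3$. Let $h$ be a holomorphic function on the disc whose minimum modulus tends to infinity along a sequence of concentric circles (a suitable lacunary series). Then $(x_0,h)$ is complete, minimal, non-parabolic and not holomorphic. It is stable, because $\mathrm{Area}(x_0,h)\geq\mathrm{Area}(x_0)+\mathrm{Area}(h)$ for arbitrary maps, with equality for conformal ones.
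\end{rem}

\begin{rem}\upshape
We do not know whether ends of infinite genus actually occur in Theorem \ref{main}. This is the one part of Theorem \ref{FC} that we do not recover.
\end{rem}

The proof has two ingredients. The first is a pair of identities for the second variation. They show that the $\db$ operators of the two spinor bundles of $\Sigma$ are non-parabolic at infinity in the sense of Carron \cite{Car}, with an estimate that is invariant under translations and dilations. The second concerns the two components $g_\pm:\Sigma\to\mathbb{P}^1$ of the Gauss map, and is of independent interest.

\begin{thm}\label{pure0}
Let $(\Sigma_n,o_n)$ be pointed stable minimal surfaces in $\R^4$. Assume that for every $R$, the balls $B(o_n,R)$ are relatively compact for $n$ large and have bounded total curvature. Then, for a subsequence and for one of the two signs, the oscillation of $g_\pm$ on $B(o_n,R)$ tends to $0$ for every $R$.
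\end{thm}

Thus necks and bubbles of opposite orientations cannot coexist, however different their sizes. For related results on area-minimizing surfaces and on the bubbling of $g_\pm$, see \cite{MW} and \cite{Vil}.

Section 2 contains the identities, and Section 3 their consequences for $\db$. Theorem \ref{pure0} is proved in Section 4, and Theorem \ref{main} in Section 5.

\section{On the second variation}

We first recall the spinorial form of the Weierstrass representation (see \cite{HO}).

\textit{Notations:} We identify $\R^4$ with the real multiples of the matrices of $SU(2)$, and write $[v,w]=\det(v,w)$ on $\C^2$. Then $|xv|=|x||v|$ and $[xv,w]=[v,x^*w]$. Integrals are taken with respect to area. We write $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_U$ for the $L^2$ norm on $U$.

Let $x:\Sigma\to\R^4$ be a conformal minimal immersion. The matrix $\partial x/\partial z$ is holomorphic of rank one. Its kernel and its image define holomorphic maps $g_-,g_+:\Sigma\to\mathbb{P}^1$. Let $L_\pm=g_\pm^*\mathcal{O}(1)$, with the standard metrics. Let $\alpha$ and $\beta$ be the tautological sections of $L_-\otimes\C^2$ and $L_+\otimes\C^2$; they are holomorphic and have norm $1$. The formula $\partial x\cdot v=[\alpha,v]\beta$ identifies $L_+\otimes L_-$ isometrically with the canonical bundle, where $|dz|=1$ for the metric $|dz|^2$.

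We identify $\bar L$ with $L^{-1}$, and denote by $\partial,\db$ the two parts of the Chern connection. Put $v^\perp=(-\bar v_2,\bar v_1)$. Taking adjoints and adjugates gives
\begin{equation}\label{dx}
\partial x=\beta(\alpha^\perp)^*,\quad \partial x^*=-\alpha(\beta^\perp)^*,\quad \db x=-\beta^\perp\alpha^*,\quad \db x^*=\alpha^\perp\beta^*.
\end{equation}
There are holomorphic sections $a,b$, the differentials of $g_-,g_+$, such that
$$\partial\alpha=a\alpha^\perp,\quad\partial\beta=b\beta^\perp,\quad\db\partial\alpha=-|a|^2\alpha,\quad\db\partial\beta=-|b|^2\beta.$$
So $\partial\db-\db\partial$ equals $|a|^2$ on $L_-$ and $|b|^2$ on $L_+$, and $K=-2(|a|^2+|b|^2)$. The surface is holomorphic if and only if $ab\equiv0$. Replacing $x$ by $-x^*$ exchanges $(L_-,\alpha,a)$ and $(L_+,\beta,b)$. Every statement below therefore has a \emph{mirror} statement, which we use freely.

The map $V\mapsto\alpha^*V^*\beta$ identifies the normal bundle, with its connection, with $L_+\otimes L_-^{-1}$. If $Q$ is the second variation of area, then $Q(s)+Q(is)=2\int(|\nabla s|^2+K|s|^2)=8q(s)$, where
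$$q(s)=\int|\db s|^2-|a|^2|s|^2=\int|\partial s|^2-|b|^2|s|^2 .$$
We will use stability only through the inequality $q\geq0$. On $\C^2$-valued sections, $q$ is summed over the components.

\begin{defin}
The \textbf{multipliers} are the sections $t=\alpha$ or $t=(x-y)\alpha$ of $L_-\otimes\C^2$, and $t'=\beta$ or $t'=(x-y)^*\beta$ of $L_+\otimes\C^2$, where $y\in\R^4$. Their norm is $1$ or $|x-y|$.
\end{defin}

From now on $\tau$ denotes a section of $L_+$, and $\sigma$ a section of $L_-$. Let $\Phi(\tau,\sigma)$ be the $2\times2$ matrix with entries $q(\tau\bar t_i,\bar\sigma t'_j)$. The test fields $\tau\bar\alpha$ are modelled on those of \cite{Mic}. The factor $x-y$ will allow sections with a pole; a pole is cancelled by a different vanishing field in \cite{LW}.

\begin{prop}\label{ident}
For compactly supported $\tau$ and $\sigma$,
\begin{equation}\label{squares}
q(\tau\bar t)=\|t\,\db\tau\|^2,\qquad q(\bar\sigma t')=\|t'\,\db\sigma\|^2,
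\end{equation}
\begin{equation}\label{Phi}
\Phi(\tau,\sigma)=\int\db\tau\,\bar t\otimes\partial(\sigma\bar t')-\sigma\,\partial\tau\,\overline{\partial t}\otimes\bar t'
=\int\db\sigma\,\partial(\tau\bar t)\otimes\bar t'-\tau\,\partial\sigma\,\bar t\otimes\overline{\partial t'}.
\end{equation}
If both are supported in an open set on which $\Sigma$ is stable, then
\begin{equation}\label{CS}
|\Phi(\tau,\sigma)|\leq\|t\,\db\tau\|\,\|t'\,\db\sigma\|,
\end{equation}
and for every $y\in\R^4$,
\begin{equation}\label{unc}
\Big|\int\sigma\,\db\tau\Big|\leq\|\db\tau\|\,\big\||x-y|\db\sigma\big\|+\big\||x-y|\db\tau\big\|\,\|\db\sigma\|.
\end{equation}
\end{prop}

\pf{} By (\ref{dx}), $\partial x\cdot\alpha=0$ and $\db x\cdot\alpha^\perp=0$. Hence $\partial t=a\alpha^\perp$ or $a(x-y)\alpha^\perp$, and in both cases
$$\langle\partial t,t\rangle=0,\qquad|\partial t|=|a||t|,\qquad\db\partial t=-|a|^2t.$$
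Since $\db(\tau\bar t)=\db\tau\,\bar t+\tau\overline{\partial t}$, the first two relations give (\ref{squares}). Next,
$$\Phi=\int(\db\tau\,\bar t+\tau\overline{\partial t})\otimes\partial(\sigma\bar t')-|a|^2\tau\sigma\,\bar t\otimes\bar t'.$$
Integrating the term containing $\overline{\partial t}$ by parts and using the third relation, we get the first formula in (\ref{Phi}). The second is its mirror. Inequality (\ref{CS}) is the Cauchy--Schwarz inequality for $q$.

Finally, contract the first formula in (\ref{Phi}) with $[\cdot,\cdot]$, once for $(t,t')=(\alpha,(x-y)^*\beta)$ and once for $(t,t')=((x-y)\alpha,\beta)$, and subtract. Since $[xv,w]=[v,x^*w]$, all terms cancel except the one in which $x^*$ is differentiated. That term is $\int\sigma\,\db\tau\,\overline{[\alpha,\db x^*\cdot\beta]}=\int\sigma\,\db\tau$. The Cauchy--Schwarz inequality gives (\ref{unc}).\cqfd

\begin{lem}\label{local}
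Let $U'\Subset U$ be relatively compact open sets such that $a$, $b$ and $t$ do not vanish on $\bar U$. Take $t'=\beta$. Suppose that $\|\db\tau\|_U\leq M$, and that $|\Phi(\tau,\sigma)|\leq M\|\db\sigma\|$ for all $\sigma\in C_0^\infty(U)$. Then $\|\tau\|_{U'}\leq CM$, and $C$ is locally uniform in $t$.
\end{lem}

\pf{} The matrix $\overline{\partial t}\otimes\bar\beta$ does not vanish. So the first formula in (\ref{Phi}) bounds $\partial\tau$ in $H^{-1}_{loc}(U)$ by $CM$. Then $|b|^2\tau=\partial\db\tau-\db\partial\tau$ is bounded in $H^{-2}_{loc}(U)$. We conclude by the interior elliptic estimate for $\db$.\cqfd

\section{Consequences for $\db$}\label{cons}

In this section $\Sigma$ is complete, not holomorphic, and stable outside a compact set $D_0$. The zeros of $ab$ are then isolated. Let $r=d(o,\cdot)$. Fix smooth compact domains with $D_0\Subset D_1\Subset D_2$, and put $\Sigma'=\Sigma\setminus D_2$. Fix also a smooth function $\chi_0$ which vanishes near $D_0$ and equals $1$ outside $D_1$.

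Let $\tau\in L^2(\Sigma)$ be such that $\db\tau$ belongs to $L^2_c(\Sigma')$, the space of $L^2$ sections with compact support in $\Sigma'$. Since $|t|\leq C(1+r)$, we can cut off $\tau$ between $r=R$ and $r=2R$ with an error tending to $0$. So $\chi_0\tau$ is a limit of elements of $C_0^\infty(\Sigma\setminus D_0)$, in $L^2$, in $H^1_{loc}$, and for each of the norms $\|t\,\db\cdot\|$. Therefore (\ref{CS}) and (\ref{unc}) apply to such sections.

\begin{prop}\label{nonpar}
There are an integer $\kappa$, a constant $C$, and spaces $\E_\pm$ of $L^2$ sections of $L_\pm$, with the following properties.
\begin{enumerate}
\item $\E_\pm$ contains the $H^1$ sections with compact support in $\Sigma'$.
\item $\db\E_\pm$ is a subspace of $L^2_c(\Sigma')$ of codimension at most $\kappa$.
\item For $u\in\E_\pm$ and $y\in\R^4$,
\begin{equation}\label{core}
\|u\|_{D_1}\leq C\|\db u\|,\qquad(1+|y|)\|u\|_{D_1}\leq C\big\||x-y|\db u\big\|.
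\end{equation}
\end{enumerate}
\end{prop}

\pf{} By Rellich's theorem, for every $\varepsilon>0$ there is a projection $P$ of finite rank in $L^2(D_1)$ such that
\begin{equation}\label{rellich}
\|u\|_{D_1}\leq\varepsilon\|u\|_{H^1(D_1)}+\|Pu\|.
\end{equation}

\underline{Step 1: solvability.} This step follows \cite{Car}. Let $\tau\in C_0^\infty(\Sigma)$, and let $D\supset D_1$ be compact. Choose a larger compact domain whose boundary avoids the zeros of $ab$. Lemma \ref{local}, applied to $\chi_0\tau$, bounds $\tau$ near this boundary. Sections $u$ supported in a fixed compact set satisfy $\|u\|_{H^1}\leq C\|\db u\|$. Cutting off near the boundary, we obtain
$$\|\tau\|_{H^1(D)}\leq C_D(\|\db\tau\|+\|\tau\|_{D_1}).$$
By (\ref{rellich}), we can replace $\|\tau\|_{D_1}$ by $\|P\tau\|$, with $P$ independent of $D$.

Let $h\in L^2_c(\Sigma')$, and apply the Riesz theorem to $\tau\mapsto\int h\tau$. We get $\sigma\in L^2(\Sigma)$ such that $\db\sigma=h+k$, where $k$ depends linearly on $h$ and lies in a fixed space of finite dimension. So $\db\sigma=h$ has an $L^2$ solution for all $h$ in a subspace of finite codimension.

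\underline{Step 2: the estimate.} Let $\tau\in L^2(\Sigma)$ with $\db\tau\in L^2_c(\Sigma')$. The family $t_y=(x-y)\alpha/(1+|y|)$ extends continuously to the radial compactification of $\R^4$. For $y_0$ in this compact space, choose a domain $D_1\Subset D\Subset D_2$ whose boundary avoids the zeros of $a$, $b$ and $t_{y_0}$. Apply Lemma \ref{local} to $\chi_0\tau$ near $\partial D$. Since $\tau$ is holomorphic on $D_2$, we get for $y$ near $y_0$
$$\|\tau\|_{H^1(D_1)}\leq C(\|t_y\db\tau\|+\|\tau\|_{D_1}).$$
By compactness, one constant $C$ works for all $y$. Take $P$ as in (\ref{rellich}) with $\varepsilon=1/(2C)$, and let $\E_+$ be the space of those $\tau$ for which $P\tau=0$. The second inequality in (\ref{core}) follows, and the first is its limit as $y\to\infty$. We define $\E_-$ in the same way. Step 1 and its mirror give (2).\cqfd

\begin{cor}\label{tools}
There is a constant $C_0$ with the following properties, where $\tau\in\E_+$ and $\sigma\in\E_-$.
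\begin{enumerate}
\item If $\tau\in C_0^\infty(\Sigma')$, then $|\Phi(\tau,\sigma)|\leq C_0\|t\,\db\tau\|\,\|t'\db\sigma\|$.
\item If $\db\tau$ and $\db\sigma$ are supported in $\{|x-y|\leq\rho\}$, then $|\int\sigma\,\db\tau|\leq C_0\rho\,\|\db\tau\|\,\|\db\sigma\|$.
\item Let $V\subset C_0^\infty(\Sigma')$ be a space of sections of $L_+$ supported in $\{|x-y|\leq\rho\}$. If $C_0\rho\|\db\tau\|<\|\tau\|$ on $V\setminus\{0\}$, then $\dim V\leq\kappa$.
\end{enumerate}
These statements, with the same $C_0$ and $\kappa$, hold for every dilate of $\Sigma$.
\end{cor}

\pf{} By (\ref{core}), $\|t\,\db(\chi_0\tau)\|\leq C\|t\,\db\tau\|$ for every multiplier, and likewise for $\sigma$. So (1) follows from (\ref{CS}). For (2), apply (\ref{unc}) to $\chi_0\tau$ and $\chi_0\sigma$. The left-hand side changes by at most $C\|\tau\|_{D_1}\|\sigma\|_{D_1}$, which is controlled by (\ref{core}).

If $\dim V>\kappa$, there are $\tau\in V\setminus\{0\}$ and $\sigma\in\E_-$ with $\db\sigma=\bar\tau$. Then (2) gives $\|\tau\|^2\leq C_0\rho\|\db\tau\|\|\tau\|$, which proves (3). Finally, all three statements are homogeneous under dilations.\cqfd

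\section{On limits of stable surfaces}

\subsection{The limit surface}

We use two classical facts about a relatively compact ball in a minimal surface. First,
\begin{equation}\label{area}
\pi\rho^2\leq\mathrm{Area}\,B(p,\rho)\leq\Big(\pi+\frac12\int_{B(p,\rho)}|K|\Big)\rho^2 ,
\end{equation}
the upper bound being the Fiala--Hartman inequality \cite{Har}. Second, $\rho^2|K(p)|$ is small if $\int_{B(p,\rho)}|K|$ is small (see \cite{Whi}).

Let $R_\infty\in(0,\infty]$. In this section $(\Sigma_n,o_n)$ are minimal surfaces with $x(o_n)=0$. We assume that for each $R<R_\infty$ and $n$ large, the balls $B(o_n,R)$ are relatively compact and stable, and have bounded total curvature. We pass to subsequences without comment. The following compactness statement is standard.

\begin{lem}\label{limit}
There are a Riemann surface $Y$, possibly disconnected, a branched minimal immersion $x:Y\to\R^4$, and a discrete set of \textbf{marks} in $Y$. This set contains the branch points and is divided into finite sets, the \textbf{clusters}. The following hold.
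\begin{enumerate}
\item The balls $B(o_n,R_\infty)$ converge to the connected metric space obtained from $Y$ by collapsing each cluster to a point. The convergence is smooth on the complement $Y^\circ$ of the marks. If $R_\infty=\infty$, the components of $Y$ are complete.
\item Let $\{p_1,\dots,p_k\}$ be a cluster, and $m_i$ the multiplicity of $x$ at $p_i$. Small circles around the $p_i$ are limits of curves which together bound a compact connected surface $S_n\subset\Sigma_n$, of fixed genus $\gamma$. We have $\sum m_i\geq2$, and the total curvature which concentrates at the cluster is
\begin{equation}\label{GB}
2\pi\Big(2\gamma+2(k-1)+\sum(m_i-1)\Big).
\end{equation}
\end{enumerate}
\end{lem}

\pf{} By (\ref{area}) there is a pointed Gromov--Hausdorff limit. By the curvature estimate, the convergence is smooth outside a discrete set, where curvature concentrates. Let $P$ be a point of this set, and $d$ the distance to $P$.

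The limit has locally finite total curvature, so $d^2K\to0$ at $P$. Minimizing geodesics to $P$ are therefore asymptotically straight. Hence $|x-x(P)|/d\to1$ and $|\nabla|x-x(P)||\to1$. With (\ref{area}), this shows that a punctured neighbourhood of $P$ is a finite union of annuli, on which the area of $\{d<\rho\}$ is $O(\rho^2)$. These annuli are conformally punctured discs, and the bounded harmonic map $x$ extends across the punctures $p_i$.

Formula (\ref{GB}) is the Gauss--Bonnet theorem. If $\sum m_i=1$, Allard's theorem \cite{All} would prevent the concentration.\cqfd

The maps $g_\pm$ are holomorphic, and almost constant on each small circle. So the masses of $|a|^2$ and $|b|^2$ which concentrate at a cluster are $\pi d_-$ and $\pi d_+$, where $d_\pm$ is the number of preimages in $S_n$ of a point far from the boundary values.

\begin{defin}
A cluster, and each of its marks, is \textbf{positive} if $d_-=0$ and \textbf{negative} if $d_+=0$. In either case it is \textbf{pure}. The limit $Y$ is positive if $a\equiv0$ and all clusters are positive. It is negative in the mirror case.
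\end{defin}

At a positive cluster, the connected set $g_-(S_n)$ has small diameter when the circles are small. In particular $g_-$ takes the same value at all the $p_i$. Theorem \ref{pure0} is thus contained in the following statement.

\begin{thm}\label{pure}
Every cluster is pure. If $R_\infty=\infty$, then $Y$ is positive or negative.
\end{thm}

\subsection{Test sections on the limit}

Assume for the moment that all clusters are pure. At a positive cluster, some component $\alpha_0=\langle\alpha,v\rangle$ satisfies $|\alpha_0|\geq1/2$ on $S_n$. There we view $\sigma$ as the function $\sigma/\alpha_0$, and $\tau$ as the $1$-form $\tau\alpha_0$. This changes norms by bounded factors.

\begin{defin}
A smooth section $\tau$ of $L_+$ over $Y^\circ$, with compact support in $Y$, is \textbf{admissible} if:
\begin{enumerate}
\item it vanishes near the negative marks;
\item near each positive cluster, $\tau\alpha_0$ is a meromorphic form with at most simple poles at the marks, and the sum of its residues is zero.
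\end{enumerate}
Admissible sections of $L_-$ are defined by the mirror conditions.
\end{defin}

\begin{lem}\label{transplant}
Let $\tau$ be admissible, and fix small discs around the marks on which it is holomorphic. There are $\tau_n\in C_0^\infty(\Sigma_n)$ which converge smoothly to $\tau$ outside the discs and satisfy $\|\db\tau_n\|_{S_n}\to0$. They vanish on $S_n$ when $\tau$ vanishes near the corresponding cluster.

Consequently, (\ref{CS}) holds on $Y$ for admissible $\tau$ and $\sigma$.
\end{lem}

\pf{} Let $\psi$ vanish near the marks and equal $1$ outside smaller discs. Choose $\tau'_n\to\psi\tau$ smoothly, and consider a positive cluster. By duality, the $L^2(S_n)$ distance from $\db\tau'_n$ to $\db C_0^\infty(\mathrm{int}\,S_n)$ is at most
$$C\sup\Big|\int_{S_n}f\alpha_0\,\db\tau'_n\Big|,$$
the supremum being over holomorphic functions with $\|f\|_{S_n}\leq1$.

A sequence $f_n$ of such functions converges on the punctured discs. By the maximum principle, its limit $f$ extends holomorphically to the $p_i$. Moreover the values $f(p_i)$ are all equal. Indeed, consider the part of $S_n$ inside very small circles. If $f_n$ is not constant, it maps this part onto a bounded connected open set, whose boundary lies close to $\{f(p_1),\dots,f(p_k)\}$. So the integrals tend to a multiple of $\sum f(p_i)\,\mathrm{Res}_{p_i}(\tau\alpha_0)=0$, and we can correct $\tau'_n$ inside $S_n$.

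For the last statement, note that on each $S_n$ one of $\tau_n$, $\sigma_n$ vanishes. Hence $\Phi(\tau_n,\sigma_n)\to\Phi(\tau,\sigma)$.\cqfd

\begin{rem}\label{cutoff}\upshape
Let $\tau$ be a section on a complete component of $Y$, and let $r$ be the distance to a point. Suppose that $\tau$ is bounded near the negative marks and, extended by zero, satisfies condition (2) above. Suppose also that $\tau/(1+r)$ is $L^2$ outside a compact set.

Then there are cut-off functions $\psi_j$, constant near each mark, such that $\psi_j\tau$ is admissible and $\|\tau\db\psi_j\|\to0$. For $j$ large, $\psi_j=1$ on any given compact set without negative marks. Indeed, we cut off linearly at infinity, where $\tau$ has no residues, and logarithmically at the negative marks. If $\tau$ itself is $L^2$ outside a compact set, we also get $\|t\,\tau\db\psi_j\|\to0$ for every multiplier.
\end{rem}

The next lemma will be used in Section 5.

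\begin{lem}\label{conc}
At a positive cluster, there is a space of dimension $\gamma+k-1$ of sections $\tau\in C_0^\infty(\mathrm{int}\,S_n)$ on which $\|\db\tau\|\leq o(1)\|\tau\|$.
\end{lem}

\pf{} Each boundary curve of $S_n$ has a collar $\{1\leq|w|\leq M_n\}$, with $M_n\to\infty$, which converges to a punctured disc of $Y$. Close up $S_n$ by adding the discs $\{|w|\leq1\}$. The meromorphic forms with at most simple poles at their $k$ centres make up a space of dimension $\gamma+k-1$.

By the Laurent expansion, the $L^2$ norm of such a form on $\{s<|w|<2s\}$ is non-decreasing in $s$. So its norm on $\{1<|w|<2\}$ is at most $C(\log M_n)^{-1/2}$ times its norm on $S_n$. We cut it off in these annuli.\cqfd

\subsection{Proof of Theorem \ref{pure}}

In Steps 1 to 4 we assume that $R_\infty=\infty$ and that all clusters are pure. We denote by $\Gamma$ a component of $Y$, and put $\Gamma^\circ=\Gamma\cap Y^\circ$.

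\medskip
\underline{Step 1: $ab\equiv0$ on $\Gamma$.} Otherwise, take a small disc $U\subset\Gamma^\circ$, with centre $p$, on which $ab\neq0$. Let $\sigma^0$ be supported in $U$, smooth outside $p$, and meromorphic near $p$ with a simple pole. Let $h$ be the smooth section equal to $\db\sigma^0$ outside $p$.

By Lemma \ref{local}, $|\int h\tau|\leq C\|\db\tau\|$ for all admissible $\tau$ supported in $\Gamma$. So there is $\sigma^1\in L^2(\Gamma)$ with $\int\sigma^1\db\tau=-\int h\tau$ for all such $\tau$. Then $\sigma=\sigma^0-\sigma^1$ is holomorphic on $\Gamma^\circ\setminus\{p\}$. At a negative mark it is an $L^2$ form, hence regular. At a positive mark it is a function whose contour integral against every holomorphic form vanishes, so it is regular there too.

Take $t'=(x-x(p))^*\beta$. Since $|t'||\sigma|$ is bounded near $p$, we can cut off $\sigma$ logarithmically at $p$, and elsewhere as in Remark \ref{cutoff}. Then (\ref{CS}) gives $\Phi(\tau,\sigma)=0$ for all $\tau\in C_0^\infty(U\setminus\{p\})$. By the second formula in (\ref{Phi}), $\partial\sigma=0$ near $p$. So $\sigma$ is parallel near its pole, which is absurd.

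\medskip
\underline{Step 2: components on which $b\equiv0$.} Fix a unit vector $\beta$, and let $Y_\beta$ be the union of the components on which $g_+\equiv\C\beta$. On $Y_\beta$, sections of $L_+$ are functions and sections of $L_-$ are $1$-forms. By (\ref{dx}), $X=\beta^*x:Y_\beta\to\C^2$ is holomorphic, and $\partial X=(\alpha^\perp)^*$. For a function $\tau$, define the $\C^2$-valued function $\tau^\sharp=\partial\tau\,\overline{\partial X}$.

Let $\tau$ be admissible on $Y$, and let $\sigma$ be admissible and supported in $Y_\beta$. By (\ref{Phi}) and (\ref{CS}), $|\int\tau^\sharp\db\sigma|\leq\|\db\tau\|\|\db\sigma\|$. The Riesz theorem gives a $\C^2$-valued function $f_\tau$ such that $\int f_\tau\db\sigma=0$ for all such $\sigma$, and
\begin{equation}\label{f}
\|f_\tau-\tau^\sharp\|_{Y_\beta}\leq\|\db\tau\|.
\end{equation}
Testing against regular forms, we see that $f_\tau$ is holomorphic outside the positive marks. Testing against forms with simple poles, we see that it takes equal values at points of $Y_\beta$ in the same negative cluster.

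Note that at a point of multiplicity $m$, a meromorphic function is $L^2$ exactly when its pole has order less than $m$.

\medskip
\underline{Step 3.} \emph{Suppose that $\Gamma\subset Y_\beta$ contains a positive branch point, or two points of the same positive cluster. Then $a\equiv0$ on $\Gamma$, and $\Gamma$ has no negative branch point.}

Let $\N$ be the space of meromorphic functions $F$ on $\Gamma$ with the following properties: the poles of $F$ are at positive marks, $F$ satisfies condition (2) of admissibility, and $F/(1+|X|)$ is $L^2$ outside a compact set. By Remark \ref{cutoff} and (\ref{f}),
\begin{equation}\label{deriv}
F^\sharp=\lim_{j\to\infty}f_{\psi_jF}\quad\hbox{in }L^2_{loc}(\Gamma^\circ),\qquad\forall F\in\N.
\end{equation}

If $\Gamma$ has a positive branch point $p$, with local coordinate $\zeta$, let $\tau$ be $1/\zeta$ cut off near $p$. Otherwise, let $\tau$ be admissible with simple poles at the two given points $p,p'$. In both cases $F=(X-X(p))\cdot f_\tau$ has polar part $-\tau/m$ at these points, where $m$ is the multiplicity, and belongs to $\N$. By (\ref{deriv}), $\partial F\,\overline{\partial X}$ is holomorphic. Since $\partial F\not\equiv0$, this forces $a\equiv0$.

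So we may assume that $X=(z,0)$. We now keep only the first component of $f_\tau$, and $\tau^\sharp$ becomes $\partial\tau/\partial z$.

At a positive cluster over $z_0$, choose coordinates with $z-z_0=\zeta^{m_i}$ on each branch in $\Gamma$. The admissible polar parts are spanned by the $\zeta^{-l}$, $1\leq l<m_i$, on a single branch, and by the families $(c_i/(z-z_0))_i$ with $\sum m_ic_i=0$. Choose a basis of such elements at each cluster. Each basis element $e$ lies over a point $z_e$ and is homogeneous of degree $-\theta_e$ in $z-z_e$, with $0<\theta_e\leq1$.

Let $f_e$ be the function associated with a cut-off of $e$, and put
$$F_e=-(z-z_e)f_e/\theta_e\in\N.$$
By (\ref{f}), the polar part of $F_e$ on the whole fibre $\{z=z_e\}$ is exactly $e$. If $F\in\N$, the polar part of $\psi_jF$ is a finite sum $\sum c_{e,j}e$. The function $G_j=f_{\psi_jF}-\sum c_{e,j}f_e$ is then $L^2$, so it belongs to $\N$. Thus (\ref{deriv}) reads
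\begin{equation}\label{deriv2}
\frac{dF}{dz}=\lim_{j\to\infty}\Big(G_j-\sum_e c_{e,j}\theta_e\frac{F_e}{z-z_e}\Big).
\end{equation}

Suppose that $p_-$ is a negative branch point of $\Gamma$, with $z(p_-)=0$. Expand the elements of $\N$ at $p_-$ in fractional powers of $z$. We claim that only integer exponents occur. If not, let $\mu>0$ be the least non-integer exponent that occurs in $\N$, and let $\lambda(F)$ be its coefficient. The coefficient of $z^{\mu-1}$ in (\ref{deriv2}) gives
$$\mu\lambda(F)=-\lim_{j\to\infty}\sum_{z_e=0}c_{e,j}\theta_e\lambda(F_e).$$
Taking $F=F_e$ with $z_e=0$, we get $(\mu+\theta_e)\lambda(F_e)=0$. So the right-hand side always vanishes. Hence $\lambda=0$, a contradiction which proves the claim.

Now take $e=1/\zeta$ at $p$ in the first case, and $e=\pm1/(z-z(p))$ at $p,p'$ in the second. Choose a path of finite length from a point near $p_-$ to $p$, whose projection to $\C$ avoids the countably many images of marks, except at its end. By completeness, this projection has a second lift, which starts on another sheet near $p_-$. The two lifts do not meet before their ends.

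By the claim and analytic continuation, $F_e$ takes the same values along the two lifts. So the second lift ends at a pole of $F_e$ over $z(p)$. It cannot end at $p$, because $F_e$ is injective near $p$. It cannot end at $p'$, because the polar part there has the opposite sign. Hence $p_-$ does not exist.

\medskip
\underline{Step 4: $Y$ is positive or negative.} Call a component \emph{positive} if $b\not\equiv0$ on it or if it has a positive branch point, and \emph{negative} in the mirror case. By Steps 1 and 3, no component is both. A component which is neither is a plane. We prove the following statement.
\begin{quote}
$(*)$\quad If $\Gamma$ is not positive and has a positive mark $p$, then $\Gamma$ is a plane and has no negative mark.
\end{quote}
Together with its mirror and the connectedness in Lemma \ref{limit}, this completes the step.

We have $\Gamma\subset Y_\beta$ for some $\beta$. Since $p$ is not a branch point, its cluster contains another point $p'$. If $p'$ were in $\Gamma$, Step 3 would make $\Gamma$ a plane, although $x(p)=x(p')$. So $p'\notin\Gamma$.

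Let $\tau$ be admissible, supported near $p$ and $p'$, with non-zero residues. On $\Gamma$, the function $f=f_\tau$ has a double pole at $p$, has no other pole, and is $L^2$ at infinity. The mean value inequality, which follows from the Sobolev inequality of \cite{MS}, gives $f=o(1/r)$.

Write $X-X(p)=(z,w)$ in unitary coordinates such that $dw(p)=0$. Then $wf$ is holomorphic and tends to $0$, so $w\equiv0$. Keep the first component of $f$. The function $zf$ has a single simple pole and tends to $0$ at infinity, so it is a biholomorphism onto $\mathbb{P}^1\setminus\{0\}$. In the coordinate $\xi=1/(zf)\in\C$, the function $f$ is rational, has no zero, and has a double pole at $0$ as its only pole. Hence $f$ is a multiple of $\xi^{-2}$, and $z$ is a multiple of $\xi$. So $\Gamma$ is a plane and $f=-c/z^2$, where $c\neq0$ is the residue of $\tau\,dz$ at $p$.

Suppose now that $\Gamma$ has a negative mark $p_-$. Its cluster contains a point $p'_-$ of another component $\Gamma'$. By the mirror of what we have just proved, $\Gamma'$ is negative or is a plane. So $\Gamma'\subset Y_\beta$, and $f(p'_-)=f(p_-)\neq0$. There are two cases.
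\begin{itemize}
\item If $p'\notin\Gamma'$, then $f$ is holomorphic and $L^2$ on $\Gamma'$, hence zero.
\item If $p'\in\Gamma'$, then $\Gamma'$ is a plane through $x(p)$ with the same $g_+$ and $g_-$ as $\Gamma$. The residue at $p'$ is $-c$, so $f=c/z^2$ on $\Gamma'$, and $f(p'_-)=-f(p_-)$.
\end{itemize}
Both are impossible, and $(*)$ is proved.

\medskip
\underline{Step 5: all clusters are pure.} We argue by induction on $d=d_++d_-$, for all sequences at once. Fix a neighbourhood of the cluster with total curvature less than $2\pi d+\pi/2$. Among the balls centred near the cluster and of total curvature $2\pi d-\pi$, let $B(p_n,\rho_n)$ have the least radius. Then $\rho_n\to0$, and $p_n$ tends to the cluster.

Dilate by $1/\rho_n$ around $p_n$. The new sequence has $R_\infty=\infty$, and each of its clusters has mass at most $2\pi d-\pi$. By induction these clusters are pure (there are none if $d=1$). By Step 4 the new limit is, say, positive. Then $\int_{B(p_n,\rho_n)}|a|^2\to0$, so $2\pi d_+\geq2\pi d-\pi$. Hence $d_-=0$.\cqfd

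\section{Main result}

We return to the surface $\Sigma$ of Section \ref{cons}.

\subsection{A preliminary result}

\begin{prop}\label{whitney}
There are $\Lambda$ and $\vartheta\in(0,1/8)$ such that $\int_{B(p,2\vartheta r(p))}|K|\leq\Lambda$ whenever $r(p)$ is large.
\end{prop}

\pf{} We may assume that the total curvature of $\Sigma$ is infinite. Fix $\Lambda$, to be chosen at the end, and let $\rho(p)$ be the radius for which $B(p,\rho(p))$ has total curvature $\Lambda$. This function is positive and continuous.

Suppose that $\rho/r\to0$ along a divergent sequence. The usual point selection gives $o_n$ and $R_n\to\infty$ such that $B(o_n,R_n\rho(o_n))\subset\Sigma'$, and $\rho\geq\rho(o_n)/2$ on this ball. Dilate so that $\rho(o_n)=1$. By (\ref{area}), each $B(o_n,R)$ is covered by a bounded number of balls of radius $1/2$, so it has bounded total curvature. By Theorem \ref{pure}, we may assume that the limit $Y$ is positive. We will bound its total curvature, clusters included, in terms of $\kappa$ and $C_0$ only.

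\underline{Step 1: the clusters.} Lemma \ref{conc} and Corollary \ref{tools}(3) give
\begin{equation}\label{clusters}
\sum_{\rm clusters}(\gamma+k-1)\leq\kappa.
\end{equation}
In particular $Y$ has at most $\kappa+1$ components.

\underline{Step 2: forms of slow growth.} A component $\Gamma$ is a branched holomorphic curve, and $L_+$ is its canonical bundle. Let $\mathcal{H}$ be the space of holomorphic forms on $\Gamma$ with $\int|\omega|^2(1+|x|^2)^{-\varepsilon}<\infty$. We claim that $\dim\mathcal{H}\leq2\kappa$ if $\varepsilon=\varepsilon(C_0)$ is small.

On a subspace of finite dimension $d$, consider the Hermitian forms $G_s(\omega)=\int_{|x|<s}|\omega|^2$. We have $\det G_s=O(s^{2\varepsilon d})$. So there is a large $s$ with $\det G_{2s}\leq2^{3\varepsilon d}\det G_s$. Since $G_{2s}\geq G_s$, it follows that $G_{2s}\leq2^{6\varepsilon}G_s$ on a subspace of dimension at least $d/2$.

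Cut off the forms in this subspace between $|x|=s$ and $|x|=2s$. We obtain $L^2$ sections with $s\|\db\tau\|\leq(2^{6\varepsilon}-1)^{1/2}\|\tau\|$. With an arbitrarily small error, we can make them admissible and transplant them to $\Sigma_n$ by Lemma \ref{transplant}. Corollary \ref{tools}(3) then gives $d/2\leq\kappa$.

\underline{Step 3: the components.} The space $\mathcal{H}$ contains the $L^2$ holomorphic forms, so $\Gamma$ has genus at most $2\kappa$. Thus $\Gamma$ is an open subset of a closed Riemann surface $\bar\Gamma$.

Write $\Delta=\mathrm{div}\,\mathrm{grad}$, and let $\varphi=\varepsilon\log(R^2+|x|^2)$. Then $\Delta\varphi>0$, and $\Delta\varphi\geq\varepsilon/R^2$ on $\{|x|<R\}$. Put $l=2\kappa+1$ and $M=8\pi l/\varepsilon$, and suppose that $\Gamma\cap\{|x|<R\}$ has area greater than $MR^2$.

Choose a smooth compactly supported measure $\nu$ of mass $4\pi l$, with $0\leq\nu\leq\frac12\Delta\varphi$, and $l$ points $p_i\in\Gamma^\circ$. Solve $\Delta u=4\pi\sum\delta_{p_i}-\nu$ on $\bar\Gamma$. Then $\Delta(\varphi+u)\geq\frac12\Delta\varphi$, the function $u$ is bounded above, and $e^{-u}$ is not integrable at the $p_i$. H\"ormander's $L^2$ estimate with the weight $\varphi+u$ (see \cite{Dem}) gives forms in $\mathcal{H}$ with arbitrary values at the $p_i$. This contradicts Step 2.

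So $\Gamma\cap\{|x|<R\}$ has area at most $MR^2$ for every $R$. By completeness and (\ref{area}), $\Gamma$ is proper. By Stoll's theorem \cite{Sto}, its image is algebraic, and a generic linear function is a proper map $\Gamma\to\C$ of degree at most $M/\pi$. Counting the critical points of this map by the Riemann--Hurwitz formula, we get
$$\frac1{2\pi}\int_\Gamma|K|+\sum_{p\in\Gamma}(m_p-1)\leq4\kappa+2M/\pi.$$

With (\ref{GB}) and (\ref{clusters}), this bounds $\Lambda=\int_{B(o_n,1)}|K|$ in terms of $\kappa$ and $C_0$. Choosing $\Lambda$ larger than this bound gives a contradiction.\cqfd

\subsection{The curvature of an annulus}

An annulus $\{R\leq r\leq2R\}$ may contain many disjoint balls of radius $\vartheta R$. We now show that all but a bounded number of them are almost flat. Take $R$ large and dilate so that $R=1$. Put $A=\{1\leq r\leq2\}$ and $\Omega=\{1/2<r<4\}$. The constants below do not depend on $R$.

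Let $\E_\pm(\Omega)$ be the space of $u\in\E_\pm$ such that $\db u$ vanishes outside $\Omega$. Let $Z$ be the space of $L^2$ sections of $L_-$ over $\Omega$ which annihilate $\db\E_+(\Omega)$. It consists of holomorphic sections, and $\dim Z\leq\kappa$. By Corollary \ref{tools}(2) and duality,
\begin{equation}\label{modZ}
\mathrm{dist}_{L^2(\Omega)}(\sigma,Z)\leq C\|\db\sigma\|,\qquad\forall\sigma\in\E_-(\Omega).
\end{equation}

Let $\E'=\{\sigma\in\E_-(\Omega):\sigma\perp Z\}$, and let $W$ be the space of $L^2$ sections of $L_+$ over $\Omega$ which annihilate $\db\E'$. Then $\dim W\leq2\kappa$. If $w\in W$, then $\overline{\db w}\in Z$, so $w$ is smooth. Let $\eta^2$ be the sum of the $|w_j|^2$ over orthonormal bases of $W$ and of its mirror space. Then
\begin{equation}\label{eta}
\int_\Omega\eta^2\leq4\kappa.
\end{equation}

We say that $B(p,\varrho)\subset\Omega$ is \emph{regular} if $|K|\leq c\varrho^{-2}$ on it, where $c$ is a small absolute constant. Such a ball is an almost flat disc. Choose on it a conformal coordinate $\xi$, vanishing and isometric at $p$, and a component $\alpha_0$ with $|\alpha_0(p)|=1$. Let $\sigma^0$ be the section $\alpha_0/\xi$, cut off between the radii $\varrho/2$ and $\varrho$. In what follows, $\db$ of a section with a pole at $p$ is computed outside $p$.

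\begin{lem}\label{green}
Let $B(p,\varrho)$ be regular, and let $\eta(p)<\delta\leq1$. There is $u\in\E_-(\Omega)$ such that $\sigma=\sigma^0+u$ satisfies
$$\|\db\sigma\|\leq\pi\delta,\qquad\|u\|_\Omega\leq C/\varrho.$$
\end{lem}

\pf{} Choose $u_0\in C_0^\infty(\Omega)$ with $\sigma^0+u_0\perp Z$. For $w\in W$, Stokes' formula gives $|\int w\,\db(\sigma^0+u_0)|=\pi|w(p)|$. So the distance from $\db(\sigma^0+u_0)$ to $\db\E'$ is at most $\pi\eta(p)$. Adding to $u_0$ a suitable element of $\E'$, we obtain $u$ with $\|\db\sigma\|\leq\pi\delta$ and $\sigma\perp Z$.

We have $\|\db u\|\leq\|\db\sigma^0\|+\pi\delta\leq C/\varrho$. The projection of $u$ on $Z$ is minus that of $\sigma^0$, and it is bounded by the mean value inequality. We conclude by (\ref{modZ}).\cqfd

From now on we take $t=\alpha$ and $t'=(x-x(p))^*\beta$. Since $|t'||\sigma^0|$ is bounded, we can cut off $\sigma$ logarithmically at $p$. Corollary \ref{tools}(1) then gives
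\begin{equation}\label{jac}
|\Phi(\tau,\psi\sigma)|\leq C\|\db\tau\|\,(\delta+\|\sigma\db\psi\|)
\end{equation}
whenever $\tau$ and $1-\psi$ belong to $C_0^\infty(\Omega\setminus\{p\})$ and $0\leq\psi\leq1$.

\begin{lem}\label{linear}
For all $\varrho,\varepsilon>0$ there is a constant $C$ such that, if $B(p,\varrho)$ is regular,
$$|K(p)|\leq C\eta(p)^2+\varepsilon\int_{B(p,\varrho)}|K|.$$
\end{lem}

\pf{} We may assume that $\eta(p)<1$. Take $\sigma$ as in Lemma \ref{green}. Then $\|\partial u\|_{B(p,\varrho/4)}\leq C(\varrho)$. By (\ref{jac}) and the second formula in (\ref{Phi}),
$$\Big|\int\tau\,\bar b\,(\partial\sigma^0+\partial u)\,\bar\alpha\otimes\overline{(x-x(p))^*\beta^\perp}\Big|\leq C\delta\|\tau\|_{H^1}$$
for $\tau$ supported in a small annulus $\{s<|\xi|<2s\}$. On this annulus $|\partial\sigma^0|\geq s^{-2}/8$. By (\ref{dx}), one entry of the matrix, in a suitable basis, does not vanish there.

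Write $b$ in a holomorphic frame. Choose $\tau$ so that its product with this entry, with $\partial\sigma^0$ and with the area form is a smooth radial probability measure, of density $O(s^{-2})$. Since $b$ is holomorphic, the term containing $\partial\sigma^0$ equals $\overline{b(p)}$. The term containing $\partial u$ is at most
$$C\sup_{|\xi|<2s}|b|\int_{|\xi|<2s}|\partial u|\leq C(\varrho)\,s\,\|b\|_{B(p,\varrho)}.$$
Fix $s$ small, let $\delta\to\eta(p)$, and add the mirror estimate for $a$.\cqfd

\begin{lem}\label{epsreg}
There are $\delta_0>0$ and $\varrho_0\in(0,\vartheta)$ such that $B(p,\varrho_0)$ is regular whenever $p\in A$ and $\int_{B(p,\vartheta)}\eta^2\leq\delta_0$.
\end{lem}

\pf{} Otherwise there are dilates of $\Sigma$ and points $o_n\in A$ such that $\int_{B(o_n,\vartheta)}\eta_n^2\to0$, while the curvature blows up at distance $o(1)$ from $o_n$. By Proposition \ref{whitney}, Section 4 applies with $R_\infty=\vartheta$. The limit has a cluster at its base point. By Theorem \ref{pure}, we may assume that this cluster is positive. We may also assume that $\eta_n\to0$ almost everywhere on $Y^\circ$. Then $Y$ is flat, by Lemma \ref{linear}.

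Suppose that $k\geq2$. Lemma \ref{conc} gives $\tau_n$, supported in $S_n$, with $\|\tau_n\|=1$ and $\|\db\tau_n\|\to0$. The distance from $\bar\tau_n$ to $\db\E'$ is at most $\|\eta_n\|_{S_n}$, which tends to $0$. So there are $\sigma_n\in\E'$ with $\|\db\sigma_n-\bar\tau_n\|\to0$. This contradicts Corollary \ref{tools}(2).

So the cluster is a single branch point. Near it, $Y$ is a disc with the flat coordinate $z=\zeta^m$, where $m\geq2$, and the bundles $L_\pm$ are trivial. Choose $p$ in this disc, with $\zeta_p=\zeta(p)\neq0$ small and $\eta_n(p)\to0$. Apply Lemma \ref{green} at $p$, with $\varrho=|\zeta_p|^m/2$ and $\delta_n\to0$. On the punctured disc, the sections $\sigma_n$ converge to a meromorphic function
$$\sigma=\frac{c_p}{\zeta-\zeta_p}+H,\qquad|c_p|=\frac1{m|\zeta_p|^{m-1}},$$
where $H$ is holomorphic.

Compactly supported functions satisfy $\|\nabla f\|=2\|\db f\|$. Apply this to $\sigma_n/\alpha_0$, cut off around the cluster. We see that $\sigma$ has finite Dirichlet integral near $\zeta=0$, so $H$ is holomorphic there. The bound on $u$ in Lemma \ref{green}, used on a fixed annulus, gives $|H'(0)|\leq C|\zeta_p|^{-m}$. Therefore, for $\zeta_p$ small,
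$$|\sigma'(0)|\geq\frac1m|\zeta_p|^{-m-1}-C|\zeta_p|^{-m}>0.$$

Now let $\tau=\chi/\zeta$, where $\chi$ equals $1$ near $0$ and is supported in $\{|\zeta|<|\zeta_p|/2\}$. It is admissible because $m\geq2$. Let $\psi$ be a logarithmic cut-off which vanishes near $0$ and equals $1$ on the support of $\db\chi$. Transplant $\tau$ by Lemma \ref{transplant}, using a disc on which $\psi=0$, and apply (\ref{jac}). Let $n\to\infty$, and then $\|\db\psi\|\to0$.

In the limit, $\bar t'$ is $z-z(p)$ times a constant unit vector. So the first formula in (\ref{Phi}) gives
$$\int\db\tau\;\partial\big((z-z(p))\sigma\big)=0.$$
By the residue theorem, the derivative of $(\zeta^m-\zeta_p^m)\sigma$ vanishes at $0$. Hence $\sigma'(0)=0$, a contradiction.\cqfd

\subsection{Proof of the main result}

\pf{ of Theorem \ref{main}} (1) By (\ref{eta}), the points $p\in A$ with $\int_{B(p,\vartheta)}\eta^2>\delta_0$ are covered by at most $4\kappa/\delta_0$ balls of radius $2\vartheta$ centred in $A$. By Proposition \ref{whitney}, each of these balls has total curvature at most $\Lambda$.

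At the other points of $A$, Lemmas \ref{epsreg} and \ref{linear} apply. We integrate over these points, using (\ref{eta}) and the area bound (\ref{area}). Return to the original scale, and put $E_j=\int_{2^j\leq r\leq2^{j+1}}|K|$. We obtain, for every $\varepsilon>0$,
\begin{equation}\label{rec}
E_j\leq C_\varepsilon+\varepsilon(E_{j-1}+E_j+E_{j+1}).
\end{equation}
After increasing $C_\varepsilon$, this holds for all $j\in\mathbb{Z}$.

The sequence $E_j$ grows at most exponentially. Indeed, take a maximal family of disjoint balls $B(p,\vartheta r(p)/10)$ outside a large compact set. The concentric balls three times as large form a covering. By Proposition \ref{whitney} and (\ref{area}), each of them meets a bounded number of the others. Each one at distance about $2^j$ from $o$ is joined to a fixed compact set by a chain of $O(j)$ of them. Hence $E_j\leq C\lambda^{|j|}$ for some $\lambda>1$.

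The number $M_i=\sup_j\lambda^{-|j-i|}E_j$ is therefore finite, and (\ref{rec}) gives $M_i\leq C_\varepsilon+3\lambda\varepsilon M_i$. Taking $\varepsilon=1/(6\lambda)$, we get $E_i\leq2C_\varepsilon$ for all $i$. This is the curvature bound. The area bound follows from (\ref{area}).

\medskip
(2) By (1), $\int^\infty R\,dR/\mathrm{Area}\,B(o,R)=\infty$. This implies that $\Sigma$ is parabolic \cite{Gri}.

Suppose that the complement of some compact set containing $D_2$ has $\kappa+1$ unbounded components $U_i$. Each has infinite area, so some component $\beta_i$ of $\beta$ is not $L^2$ on $U_i$. Let $\chi_i$ be supported in $U_i$, and equal to $1$ there outside a compact set. By Proposition \ref{nonpar}, there are constants $c_i$, not all zero, and $\tau'\in\E_+$, such that
$$\tau=\sum c_i\chi_i\beta_i-\tau'$$
is holomorphic. By parabolicity there are cut-off functions $\psi_j\to1$ with $\|\nabla\psi_j\|\to0$. The sections $\tau_j=\psi_j\sum c_i\chi_i\beta_i-\tau'$ belong to $\E_+$, and $\|\db\tau_j\|\to0$. By (\ref{core}), $\tau$ vanishes on $D_1$, hence everywhere. Then $\sum c_i\chi_i\beta_i=\tau'$ is $L^2$, a contradiction. So $\Sigma$ has at most $\kappa$ ends.

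\medskip
(3) By (2), an end of finite genus is conformally a punctured disc. Take $\kappa+1$ sections of $L_-$ with simple poles, cut off in disjoint discs of $\Sigma'$. By Proposition \ref{nonpar}, a non-trivial combination of them, corrected by an element of $\E_-$, is a meromorphic section $\sigma\not\equiv0$ which is $L^2$ outside a compact set.

The two components of $\sigma\beta$ are $L^2$ holomorphic $1$-forms near the puncture, so they extend across it. Their ratio $g_+$ therefore extends too, and the same holds for $g_-$. Hence the end has finite total curvature.\cqfd

\end{document}
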